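# Ground states for cholesteric liquid crystals

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Landau-de Gennes energy of a chiral liquid crystal in three dimensions, with no ansatz for the order parameter. For small chirality we prove that the cholesteric helices are exactly the ground states at every temperature below the clearing point. For any chirality the same holds at low temperature. In both cases the excess energy of an arbitrary state controls its local distance from the helices. For large chirality we find an explicit interval of temperatures in which every state of nearly minimal energy varies in all three directions. The model therefore has a transition between the cholesteric phase and a three-dimensional phase, as the physical theory of the blue phases predicts.

## 1 Introduction

A variational model predicts a pattern only once that pattern has been compared with every other admissible state. For chiral liquid crystals the outcome depends on which states are admitted. In the one-constant Oseen-Frank theory with a periodic director in $W^{1,2}$, the saddle-splay term integrates to zero. What remains is a sum of squares, so the cholesteric helix is the ground state. This integration by parts fails in the presence of line defects, and Meiboom, Sethna, Anderson and Brinkman [14] recognised that the resulting gain in energy can stabilise the blue phases. The standard model for this competition is the Landau-de Gennes theory, which gives finite energy to all defects. Its expected behaviour is described in [16]. On cooling, a weakly chiral liquid should pass directly from the isotropic state to the helix, while a strongly chiral one should first form a three-dimensional pattern. We prove both predictions.

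The first part of the paper concerns the helix. Let $\kappa$ be the reduced chirality and $\tau$ the reduced temperature. Theorem 5.1 gives a constant $\kappa_0$ and an explicit clearing temperature $\tau_c(\kappa)$ such that the helices are the only ground states whenever
$$
\kappa\le\kappa_0\ \text{ and }\ \tau<\tau_c(\kappa),\qquad\text{or}\qquad \tau\le-8(\kappa/\kappa_0)^4 .
$$
The competitors may have period cells of any size and may contain point defects, line defects and isotropic regions. The statement is exact at fixed values of the parameters, and it comes with a stability estimate which is uniform in the cell.

There are two difficulties. A defect releases saddle-splay energy comparable to the energy of its core, so the cores cannot be treated as a small error. We show that their capacity is small compared with the energy which they force around them (Lemma 5.6). Secondly, the helix is slightly biaxial and can be bent over long distances at almost no cost, so convergence to the Oseen-Frank theory does not identify the ground state. We use an inequality in a moving frame which is an equality on the biaxial helix (Lemma 5.4), together with a rigidity estimate which selects the frame (Lemma 5.7).

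The second part concerns large chirality. Theorem 6.3 shows that if $\kappa$ is large and $0.77\le\tau-\kappa^2\le0.79$, then every state of nearly minimal energy satisfies
$$
\int|\partial_\xi Q|^2\ge\frac1{100}\int|\nabla Q|^2>0\qquad\text{for every unit vector }\xi .
$$
This excludes the helix and also every array of parallel double twist cylinders.

Following Brazovskii and Dmitriev [6], the phase diagram has been calculated by comparing trial states [9, 10] or numerically computed local minimisers [1, 8]. In particular, Hornreich and Shtrikman [10] found a cubic state with less energy than the helix, and we use it for our upper bound. What such comparisons do not supply is a lower bound over all states. If the cubic term of the bulk energy is deleted, the helix can be shown to minimise by completing squares, as Li and Melcher [11] do for chiral magnets. Approximation by helices in a limit of large elastic constants is proved for a related model in [12]. To our knowledge, the helix has not been shown to minimise the full Landau-de Gennes energy for any non-zero chirality, nor have the ground states been shown to be three-dimensional in any regime.

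Our starting point is the work of Bedford on a cholesteric between two plates. In [2] he proved that a one-dimensional state minimises the Oseen-Frank energy when the cell is thin compared with the pitch. In [3, Section 9] he replaced the Landau-de Gennes energy by a director model in SBV and showed that its minimisers cannot depend on the height alone at high chirality. Corollary 7.1 treats thick cells in the Landau-de Gennes theory itself, on both sides of the transition.

## 2 Continuum theory and Preliminaries

Let $\mathcal S$ be the space of symmetric traceless $3\times3$ matrices with the Frobenius product. The curl and divergence of a matrix field are taken row by row. The free energy density considered in [3] is
$$
|\nabla Q|^2+4t\,Q\cdot\nabla\times Q+3t^2|Q|^2+\frac{\bar a}2\operatorname{Tr}Q^2+\frac{\bar b}3\operatorname{Tr}Q^3+\frac{\bar c}4(\operatorname{Tr}Q^2)^2 ,
$$
and we take $t>0$ and $\bar b<0<\bar c$. Measure lengths in units of $1/t$ and $Q$ in units of $4|\bar b|/(3\sqrt6\,\bar c)$. The density becomes a positive multiple of the case $\rho=0$ of
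$$
f(Q)=\frac{\kappa^2}{16}\Big(|\nabla Q|^2+4Q\cdot\nabla\times Q+\rho|\nabla\cdot Q|^2\Big)+\psi(Q),\qquad
\psi(Q)=\frac\tau4|Q|^2-\sqrt6\operatorname{Tr}Q^3+|Q|^4 ,
$$
where $\kappa^2=216\,\bar c\,t^2/\bar b^2$ and $\tau=27\,\bar c\,(\bar a+6t^2)/\bar b^2$. We allow any $\rho\ge0$ for the second elastic constant. Recall that $\sqrt6\operatorname{Tr}Q^3\le|Q|^3$, with equality only for non-negative multiples of $n\otimes n-\frac13I$ with $|n|=1$.

The admissible set $\mathcal A$ consists of all $Q\in W^{1,2}_{loc}(\mathbb R^3,\mathcal S)$ which are periodic with respect to some lattice. The lattice may depend on $Q$. We write $\langle\cdot\rangle$ for the mean over a period cell, and a *ground state* is a minimiser of $\langle f\rangle$ over $\mathcal A$. Integration by parts gives
$$
\langle|\nabla Q|^2\rangle=\langle|\nabla\times Q|^2+|\nabla\cdot Q|^2\rangle. \tag{2.1}
$$

For a unit vector field $n$ put
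$$
g(n)=(\nabla\cdot n)^2+|\nabla\times n+n|^2,\qquad F(n)=(n\cdot\nabla)n-(\nabla\cdot n)n .
$$
Both are even in $n$. If $n$ is $C^1$, the distributional divergence of $F(n)$ is the saddle-splay $\operatorname{Tr}((\nabla n)^2)-(\nabla\cdot n)^2$. Using also $(n\cdot\nabla)n=-n\times\nabla\times n$, we have
$$
|\nabla n|^2+2n\cdot\nabla\times n+1=g+\nabla\cdot F,\qquad |F|^2\le g,\qquad |\nabla n|^2\le\nabla\cdot F+2g+2. \tag{2.2}
$$

Let $h_0(x)=(\cos x_3,\sin x_3,0)$, and let $\mathcal T$ be the set of *twist fields* $h(x)=Rh_0(R^Tx)$ with $R\in SO(3)$. The axis of $h$ is $\xi=R(0,0,1)^T$, and $\nabla h=(\xi\times h)\otimes\xi$. The set $\mathcal T$ is invariant under translations and under $h\mapsto-h$. By analyticity, restriction to any ball $B$ embeds it as a compact three-dimensional submanifold of $L^2(B)$.

We use two standard elliptic estimates. For a vector field $v$ and $r<R$,
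$$
\|v\|^2_{W^{1,2}(B_r)}\le C_{r,R}\int_{B_R}|\nabla\cdot v|^2+|\nabla\times v+v|^2+|v|^2. \tag{2.3}
$$
For a bounded function $u$ on $\mathbb R^3$ with bounded Laplacian [4, Lemma A.1],
$$
\|\nabla u\|_\infty^2\le C\|u\|_\infty\|\Delta u\|_\infty. \tag{2.4}
$$

## 3 Preceding Lemmas

Lemmas 3.1 and 3.2 are identities for the elastic energy. The first is the rearrangement of Sethna, Wright and Mermin [15] for tensors. The second is a form of the biaxial Ericksen energy of [3] with constant scalar order parameters. Lemmas 3.3 and 3.4 concern the rigidity of twist fields.

Write $J_\xi v=\xi\times v$, and let $J_1,J_2,J_3$ be these matrices for the standard basis vectors. Square brackets denote commutators.

**Lemma 3.1.** *For any orthonormal basis $(e_j)$,*
$$
|\nabla Q|^2+4Q\cdot\nabla\times Q=\sum_j\big|\partial_{e_j}Q-[J_{e_j},Q]\big|^2-\sum_j\big|[J_{e_j},Q]\big|^2, \tag{3.1}
$$
*and the last sum equals $6|Q|^2$. If $Q$ has eigenvalues $\lambda_i$ and $\xi$ has components $\xi_i$ in its eigenbasis, then*
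$$
|[J_\xi,Q]|^2=2(\lambda_2-\lambda_3)^2\xi_1^2+2(\lambda_3-\lambda_1)^2\xi_2^2+2(\lambda_1-\lambda_2)^2\xi_3^2. \tag{3.2}
$$

**Proof.** In the eigenbasis $[J_\xi,Q]_{ik}=(\lambda_k-\lambda_i)(J_\xi)_{ik}$. This gives (3.2), and the value $6|Q|^2$ follows because $\operatorname{Tr}Q=0$. In the standard basis,
$$
\sum_j\partial_jQ\cdot[J_j,Q]=2\sum_{i,j,k,l}\epsilon_{kjl}\,\partial_jQ_{ki}\,Q_{li}=-2Q\cdot\nabla\times Q .
$$
Expanding the squares proves (3.1). ∎

A *frame* is a positively oriented orthonormal triple $(e_1,e_2,e_3)$ of $C^1$ vector fields. When a frame is in use we write $\partial_j=e_j\cdot\nabla$ and define a matrix $\omega$ by
$$
\partial_je_i=\sum_k\omega_{jk}\,e_k\times e_i .
$$
The frame $(h,\xi\times h,\xi)$ of a twist field has $\omega=\omega^*:=\operatorname{diag}(0,0,1)$.

**Lemma 3.2.** *Let $Q=\sum_i\lambda_ie_i\otimes e_i$ with constant $\lambda_i$ of sum zero. Put $a=\lambda_1-\lambda_3$ and $b=\lambda_3-\lambda_2$. Then*
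$$
\begin{aligned}
|\nabla Q|^2+4Q\cdot\nabla\times Q+2(a+b)^2={}&2a^2\big(g(e_1)+\nabla\cdot F(e_1)\big)+2b^2\big(g(e_2)+\nabla\cdot F(e_2)\big)\\
&+4ab\sum_j(\omega_{j3}-\delta_{j3})^2 .
\end{aligned}
$$

**Proof.** Let $\Gamma_k=\sum_j\omega_{jk}^2-2\omega_{kk}$. Since $\partial_jQ=\sum_k\omega_{jk}[J_{e_k},Q]$, Lemma 3.1 shows that the left side equals
$$
2b^2\Gamma_1+2a^2\Gamma_2+2(a+b)^2(\Gamma_3+1).
$$
From $\partial_je_1=\omega_{j3}e_2-\omega_{j2}e_3$ we find $|\nabla e_1|^2+2e_1\cdot\nabla\times e_1=\Gamma_2+\Gamma_3$. The same expression for $e_2$ equals $\Gamma_1+\Gamma_3$. Now expand $(a+b)^2$ and use (2.2). ∎

Part (i) of the next lemma is due to Ericksen (see [11]). We include the short proof.

**Lemma 3.3.** *Let $B$ be a ball.*

*(i) If $n\in W^{1,2}_{loc}(B,\mathbb S^2)$ and $g(n)=0$, then $n$ is a twist field.*

*(ii) If $v\in W^{1,2}_{loc}(B,\mathbb R^3)$ satisfies $\nabla\times v+v=0$ and $v\cdot h_0=0$, then $v$ is tangent to $\mathcal T$ at $h_0$.*

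**Proof.** Both fields are divergence free and solve $\Delta u=-u$, so they are smooth.

(i) By (2.2), $F(n)=0$. Thus $\nabla n$ is an endomorphism of $n^\perp$ with $\operatorname{Tr}\nabla n=\operatorname{Tr}((\nabla n)^2)=0$, and so it is nilpotent. As $n\cdot\nabla\times n=-1$, there is locally a smooth frame with $e_1=n$ and $\nabla n=e_2\otimes e_3$. It follows that $\nabla e_3=e_2\otimes w$ for some vector $w$.

The $e_2$ component of the symmetry of the second derivatives of $n$ says that $\nabla e_3$ is symmetric, so $w$ is parallel to $e_2$. The $e_3$ component says that $w$ is parallel to $e_3$. Hence $w=0$, the vector $e_3$ is constant, and $\nabla n=(e_3\times n)\otimes e_3$. So $n$ is locally a twist field, and by analyticity it is one on $B$.

(ii) Use the frame of $h_0$ and write $v=\alpha e_2+\beta e_3$. The curl and divergence equations are
$$
\partial_2\beta=\partial_3\alpha,\qquad\partial_1\beta=0,\qquad\partial_1\alpha+\beta=0,\qquad\partial_2\alpha+\partial_3\beta=0 .
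$$
Here $[\partial_1,\partial_2]=0$ and $[\partial_3,\partial_1]=\partial_2$. Applying $\partial_1$ to the last equation gives $-2\partial_2\beta=0$. Therefore $\beta=\beta(x_3)$ and $\partial_3\alpha=0$. Then $\nabla\alpha=-\beta e_1-\beta'e_2$ depends only on $x_3$ and has zero $x_3$ derivative, so it is constant. Thus $\alpha$ is an affine function of $(x_1,x_2)$, and it determines $\beta$. The space of solutions has dimension at most three and contains the tangent space, so the two coincide. ∎

**Lemma 3.4.** *For $n\in W^{1,2}(B_7(x),\mathbb S^2)$ and $z\in B_4(x)$ put*
$$
D(z)=\min_{h\in\mathcal T}\|n-h\|^2_{W^{1,2}(B_3(z))}.
$$
*For each $\eta>0$ there is a constant $C_\eta$, independent of $n$, such that*
$$
D(x)\le C_\eta\int_{B_4(x)}g(n)+\eta\int_{B_4(x)}D(z)\,dz .
$$

**Proof.** Take $x=0$. Put $\gamma^2=\int_{B_4}g(n)$ and $d=\min_{h\in\mathcal T}\|n-h\|_{L^2(B_4)}$. We first show that
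$$
D(0)\le C_\eta\gamma^2+\eta d^2. \tag{3.3}
$$
If not, there are fields $n_j$ with $D_j(0)>j\gamma_j^2+\eta d_j^2$. After rotations, $d_j$ is attained at $h_0$. By (2.3), $D_j(0)\le C(\gamma_j^2+d_j^2)$, so $d_j>0$ for large $j$ and $\gamma_j/d_j\to0$. By (2.3) and Rellich's theorem, a subsequence of $v_j=(n_j-h_0)/d_j$ converges strongly in $W^{1,2}_{loc}(B_4)$ to a solution of $\nabla\times v+v=0$. We may assume that $d_j$ converges.

If its limit is positive, then $n_j$ converges to a twist field by Lemma 3.3(i), so $D_j(0)\to0$. If its limit is zero, then $h_0\cdot v_j=-\frac12d_j|v_j|^2\to0$ in $L^1$. Lemma 3.3(ii) then gives twist fields of the form $h_0+d_jv+O(d_j^2)$ in $C^1(B_3)$, so $D_j(0)=o(d_j^2)$. Both cases contradict $D_j(0)>\eta d_j^2$.

Now let $h_z$ attain $D(z)$, and write $\hat h$ for the field attaining $D(0)$. For $z\in B_4$ the set $B_3\cap B_3(z)$ contains a unit ball. Since $\mathcal T$ is a compact embedded submanifold, its $L^2$ distances on concentric balls of radii $1$ and $5$ are comparable. Therefore
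$$
\int_{B_3(z)}|n-\hat h|^2\le2D(z)+2\int_{B_3(z)}|h_z-\hat h|^2\le C\big(D(0)+D(z)\big).
$$
Integration over $z\in B_4$ gives $d^2\le CD(0)+C\int_{B_4}D$. Insert this in (3.3), with a smaller $\eta$, and absorb the term in $D(0)$. ∎

## 4 One-dimensional Results

We next identify the candidate ground states. Minimising over traceless matrices $\Lambda=\operatorname{diag}(\lambda_1,\lambda_2,\lambda_3)$, define
$$
f_H=\min_\Lambda\Big\{\psi(\Lambda)-\frac{\kappa^2}8(\lambda_1-\lambda_2)^2\Big\}
=\min_{q\in\mathcal S}\Big\{\psi(q)-\frac{\kappa^2}{16}|[J_3,q]|^2\Big\}. \tag{4.1}
$$
The two minima agree by (3.2). Let $\mathcal H$ be the set of *helices*
$$
H=\lambda_1\,h\otimes h+\lambda_2\,(\xi\times h)\otimes(\xi\times h)+\lambda_3\,\xi\otimes\xi,
$$
where $\Lambda$ is a minimiser in (4.1) and $h\in\mathcal T$ has axis $\xi$. Finally put
$$
\tau_c(\kappa)=\max_\theta\big(\kappa^2\cos^2\theta+\sin^23\theta\big).
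$$
These states and this temperature are classical [6, 9].

**Proposition 4.1.** *Every $H\in\mathcal H$ has $f(H)\equiv f_H$, and every field depending only on one coordinate $x\cdot\xi$ has $f(Q)\ge f_H$ pointwise. We have $f_H<0$ if $\tau<\tau_c$ and $f_H=0$ otherwise. Moreover $1\le\tau_c\le1+\kappa^2$, and $\tau_c<\kappa^2+0.77$ if $\kappa\ge1$.*

**Proof.** For a field depending only on $x\cdot\xi$, (3.1) reduces to
$$
|\nabla Q|^2+4Q\cdot\nabla\times Q=|\partial_\xi Q-[J_\xi,Q]|^2-|[J_\xi,Q]|^2 .
$$
This gives the lower bound. Equality holds for $H$ because $\partial_\xi H=[J_\xi,H]$ and $\nabla\cdot H=0$.

Write $\Lambda=r\cos\theta\operatorname{diag}(1,-1,0)/\sqrt2+r\sin\theta\operatorname{diag}(1,1,-2)/\sqrt6$ with $r\in\mathbb R$. The first expression in (4.1) becomes
$$
\tfrac14(\tau-\kappa^2\cos^2\theta)r^2-r^3\sin3\theta+r^4,
$$
which takes negative values exactly when $\tau<\tau_c$. The first bounds on $\tau_c$ are immediate. For $\kappa\ge1$,
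$$
\tau_c-\kappa^2\le\max_\theta(\sin^23\theta-\sin^2\theta)=\max_\theta2\sin^22\theta\cos2\theta=\frac4{3\sqrt3}<0.77.\qquad∎
$$

## 5 Low Chirality Problem

### 5.1 The Problem

A helix can be bent slowly at little cost, so we measure the distance from $\mathcal H$ locally, by
$$
d_Q(x)=\min_{H\in\mathcal H}\int_{B_1(x)}\min\{|Q-H|^2,1\}.
$$

**Theorem 5.1.** *There is a constant $\kappa_0>0$ with the following property. Let $\rho\ge0$ and $\kappa>0$, and suppose that*

*(a) $\kappa\le\kappa_0$ and $\tau<\tau_c(\kappa)$, or*

*(b) $\tau\le-8(\kappa/\kappa_0)^4$.*

*Then there is $c_{\kappa,\tau}>0$ such that*
$$
\langle f(Q)\rangle\ge f_H+c_{\kappa,\tau}\langle d_Q\rangle\qquad\text{for every }Q\in\mathcal A, \tag{5.1}
$$
*and the ground states are exactly the helices. If $\kappa\le\kappa_0$ and $\tau>\tau_c(\kappa)$, the only ground state is $Q=0$.*

Until Section 5.6 we assume that $\rho=0$, that $\epsilon:=\kappa/4$ is small, and that $0\le\tau<\tau_c\le\frac{11}{10}$. We put
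$$
\Psi=\epsilon^{-2}(\psi-f_H),\qquad \mathcal E=|\nabla Q|^2+\Psi(Q),\qquad W=\mathcal E+4Q\cdot\nabla\times Q=\epsilon^{-2}(f-f_H).
$$
The letters $c$ and $C$ denote positive absolute constants, and subscripts indicate any further dependence. A small parameter $\delta$ will be fixed in Proposition 5.8. Each statement holds for $\epsilon$ below a threshold depending only on $\delta$. In particular, the threshold is independent of $\tau$ and of the period cell.

Let $r_\tau=(3+\sqrt{9-8\tau})/8$ and $\Lambda_0=r_\tau\operatorname{diag}(2,-1,-1)/\sqrt6$, and let $\mathcal N$ be the orbit of $\Lambda_0$ under rotations. It consists of critical points of $\psi$, and all global minimisers of $\psi$ lie in $\mathcal N\cup\{0\}$. The normal space to $\mathcal N$ at $\Lambda_0$ is
$$
\mathcal Y=\{y\in\mathcal S: y_{12}=y_{13}=0\}.
$$
On $\mathcal Y$ the Hessian of $\psi$ at $\Lambda_0$ has eigenvalues $r_\tau\sqrt{9-8\tau}$, $9r_\tau$ and $9r_\tau$. We can therefore fix an absolute $\delta_0\in(0,\frac1{10})$ such that $\psi$ is uniformly convex on $\{q\in\mathcal Y:|q-\Lambda_0|\le3\delta_0\}$. We also require that, within distance $2\delta_0$ of $\mathcal N$, the largest eigenvalue is uniformly separated from the others.

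**Lemma 5.2.** *Let $0<\delta\le\delta_0$.*

*(i) We have $\min\Psi>0$, and $\Psi(q)\ge c_\delta\epsilon^{-2}|q|^2$ if $\operatorname{dist}(q,\mathcal N)\ge\delta/2$.*

*(ii) There is a unique minimiser $\Lambda$ in (4.1) with $\lambda_1\ge\lambda_2$. It is continuous in $\epsilon$, and $|\Lambda-\Lambda_0|\le C\epsilon^2$. In the notation of Lemma 3.2, $a\ge c$ and $0\le b\le C\epsilon^2$.*

*(iii) We have $\Psi(\Lambda)=2(a+b)^2$ and $\Psi'(\Lambda)\cdot y=2[J_3,\Lambda]\cdot[J_3,y]$ for $y\in\mathcal S$. If $y\in\mathcal Y$ and $|y|\le2\delta_0$, then*
$$
c\epsilon^{-2}|y|^2\le\Psi(\Lambda+y)-\Psi(\Lambda)-\Psi'(\Lambda)\cdot y\le C\epsilon^{-2}|y|^2 .
$$

**Proof.** Since $f_H<0$ and $f_H<\psi(\Lambda_0)$, we have $f_H<\min\psi$. For (i) it remains to show that $\psi(q)-\min\psi\ge c_\delta|q|^2$ on the stated set. Near $q=0$ this follows from the quadratic term if $\tau\ge\frac12$, and from $\min\psi\le-c$ if $\tau\le\frac12$. For large $q$ it follows from the quartic term. Elsewhere it follows by compactness in $(q,\tau)$.

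A minimiser $\Lambda$ is non-zero and has $\Psi(\Lambda)=2(\lambda_1-\lambda_2)^2\le4|\Lambda|^2$. By (i) it lies within $\delta/2$ of $\mathcal N$. Comparison with permutations of its entries gives $\lambda_1\ge\lambda_3\ge\lambda_2$, so it lies within $\delta/2$ of $\Lambda_0$. There the function being minimised is uniformly convex, and its gradient at $\Lambda_0$ is $O(\epsilon^2)$. This proves (ii).

The two identities in (iii) hold because $\Lambda$ minimises the second expression in (4.1). The inequalities follow from Taylor's theorem. ∎

### 5.2 Euler-Lagrange Equation

Let $\Pi$ be the orthogonal projection onto $\mathcal S$. We call $Q\in\mathcal A$ an *approximate equilibrium* if, in the sense of distributions,
$$
-2\Delta Q+8\Pi(\nabla\times Q)+\Psi'(Q)=k\qquad\text{with }\|k\|_\infty\le1 .
$$
It will be enough to prove (5.1) for such fields, and we fix one until Section 5.6. We regard it as a function on a torus $\mathbb T$, enlarging the period cell so that balls of radius $10$ are embedded. The next lemma adapts the usual estimates for nematics [13].

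**Lemma 5.3.** *The field $Q$ is $C^1$, with $|Q|\le1$ and $|\nabla Q|\le C/\epsilon$. For balls with any common centre, $\Theta(r)=r^{-1}\int_{B_r}\mathcal E$ satisfies*
$$
\Theta(r_1)+\int_{r_1}^{r_2}\Big(\int_{B_r}\Psi(Q)\Big)\frac{dr}{r^2}\le C\big(\Theta(r_2)+r_2^3\big),\qquad0<r_1\le r_2\le1. \tag{5.2}
$$

**Proof.** Since $Q\in L^6$, we have $\Delta Q\in L^2$. Thus $Q$ is bounded, and iteration gives $Q\in W^{2,p}$ for every finite $p$. By Lemma 3.1, on the set $\{|Q|>1\}$,
$$
\Delta|Q|^2\ge-12|Q|^2-|Q|+\epsilon^{-2}|Q|^3(4|Q|-3)>0 .
$$
Testing with $(|Q|^2-1)_+$ gives $|Q|\le1$. Then (2.4) gives $\|\nabla Q\|_\infty^2\le C(\epsilon^{-2}+\|\nabla Q\|_\infty)$, and the gradient bound follows.

The tensor $\mathcal E\delta_{ij}-2\partial_iQ\cdot\partial_jQ$ has trace $\mathcal E+2\Psi$. Its divergence is $(\Psi'(Q)-2\Delta Q)\cdot\partial_iQ$, which is bounded by $C(1+\mathcal E)$. Testing it with the position vector on $B_r$ gives
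$$
\Theta'(r)\ge\frac2{r^2}\int_{B_r}\Psi(Q)-C\Theta(r)-Cr^2 .
$$
Multiply by $e^{Cr}$ and integrate. ∎

### 5.3 A Pointwise Inequality

Let $\delta\le\delta_0/2$ and define the open sets
$$
G=\{\operatorname{dist}(Q,\mathcal N)<\delta\}\subset G_0=\{\operatorname{dist}(Q,\mathcal N)<\delta_0\}.
$$
On $G_0$ let $n$ be a unit eigenvector for the largest eigenvalue of $Q$. It is defined up to sign and is locally $C^1$, with $|\nabla n|\le C|\nabla Q|$.

Suppose that on an open subset of $G_0$ we have a $C^1$ unit vector field $p$, defined up to sign, with $|p\cdot n|\le\frac12$ and $|\nabla p|\le1$. Near any given point a constant $p$ will do. It determines the frame
$$
e_1=n,\qquad e_3=\frac{p-(p\cdot n)n}{|p-(p\cdot n)n|},\qquad e_2=e_3\times e_1, \tag{5.3}
$$
for which $|\omega|\le C(1+|\nabla n|)$. Write the matrix of $Q$ in this frame as $\Lambda+y$. Then $y\in\mathcal Y$ and $|y|\le2\delta_0$, with $|y|\le2\delta$ on $G$. Put
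$$
\varpi=|\omega-\omega^*|,\qquad P=2b^2F(e_2)+4b\,y_{23}\,e_1 .
$$
The quantities $\varpi$, $|y|$ and $P$ do not depend on the signs of $n$ and $p$.

By Lemma 5.2(iii) there is an absolute constant $K$ such that, for every choice of $p$,
$$
\mathcal E\le C\big(|\nabla y|^2+\epsilon^{-2}|y|^2\big)+K(1+|\nabla n|^2). \tag{5.4}
$$
We define the following non-negative density, which does not involve $p$:
$$
\mu=\begin{cases}g(n)+\big(\mathcal E-K(1+|\nabla n|^2)\big)_+&\text{on }G,\\ \mathcal E&\text{off }G.\end{cases}
$$
We write $\mu(U)=\int_U\mu$. By Lemma 5.2(i), $\mu\ge1$ on $G_0\setminus G$. Hence $g(n)\le C\mu$ on all of $G_0$.

**Lemma 5.4.** *Off $G$ we have $W\ge c\mu$. On $G$ we have*
$$
W\ge c\mu-C, \tag{5.5}
$$
$$
W\ge2a^2\nabla\cdot F(n)+c\mu-C\delta(1+|\nabla n|^2), \tag{5.6}
$$
*and, wherever a field $p$ as above is given,*
$$
W\ge2a^2\nabla\cdot F(n)+\nabla\cdot P+c\mu+|y|^2-C\delta\varpi^2. \tag{5.7}
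$$

**Proof.** We always have $W\ge\frac12|\nabla Q|^2+\Psi(Q)-16|Q|^2$. The first two assertions follow from this, Lemma 5.2(i), and $\mu\le C(1+\mathcal E)$.

Put $A_jq=\sum_k(\omega_{jk}-\delta_{jk})[J_k,q]$. In the frame (5.3), Lemma 3.1 gives
$$
W=\sum_j|\partial_jy+A_j(\Lambda+y)|^2-6|\Lambda+y|^2+\Psi(\Lambda+y).
$$
We expand this about $y=0$. By Lemmas 3.2 and 5.2, the terms independent of $y$ are at least
$$
2a^2g(n)+2a^2\nabla\cdot F(n)+2b^2\nabla\cdot F(e_2).
$$

The matrices $[J_2,\Lambda]$ and $[J_3,\Lambda]$ are orthogonal to $\mathcal Y$, while $[J_1,\Lambda]\cdot y=-2by_{23}$. Since $|\nabla\cdot e_1|\le C\varpi$, the term linear in $\nabla y$ is
$$
4b\,\partial_1y_{23}-4b\sum_j\omega_{j1}\partial_jy_{23}\ \ge\ 4b\,\nabla\cdot(y_{23}e_1)-C\epsilon^2\varpi\,(|y|+|\nabla y|).
$$

The term linear in $y$ is
$$
2\sum_jA_j\Lambda\cdot A_jy-12\Lambda\cdot y+\Psi'(\Lambda)\cdot y .
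$$
At $\omega=\omega^*$, Lemma 5.2(iii) turns this into $2\sum_{k=1}^3[J_k,\Lambda]\cdot[J_k,y]-12\Lambda\cdot y$, which vanishes by Lemma 3.1. The term is quadratic in $\omega$, so in general it is at least $-C|y|(\varpi+\varpi^2)$.

The remaining terms are at least $\frac12|\nabla y|^2-C(1+\varpi^2)|y|^2+c\epsilon^{-2}|y|^2$. Adding these bounds, and using $|y|\le2\delta$ and Young's inequality, we obtain
$$
W\ge2a^2\nabla\cdot F(n)+\nabla\cdot P+c\big(g(n)+|\nabla y|^2+\epsilon^{-2}|y|^2\big)-C\delta\varpi^2. \tag{5.8}
$$
With (5.4) this gives (5.7). For (5.6), use (5.8) and (5.4) with a locally constant $p$, together with
$$
\varpi^2\le C(1+|\nabla n|^2),\qquad|\nabla\cdot P|\le C\epsilon^2(1+|\nabla n|^2+|\nabla y|^2).\qquad∎
$$

### 5.4 Defects

To integrate the divergences in Lemma 5.4 we must cut off at $\partial G$. We first show that $\mu$ detects this set at every small scale above $\epsilon$.

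**Lemma 5.5.** *For balls with any common centre and $r\le3$,*
$$
\int_{B_r}\mathcal E\le C\Big(\mu(B_{2r})+\sqrt{r\,\mu(B_{2r})}+r^3\Big). \tag{5.9}
$$
*There is $r_\delta\in(0,1]$ such that every $x\in\partial G$ satisfies*
$$
\int_{B_\epsilon(x)}\Psi(Q)\ge c_\delta\epsilon,\qquad\mu(B_r(x))\ge c_\delta r\quad\text{for }2\epsilon\le r\le r_\delta. \tag{5.10}
$$
*For $x\in\partial G_0$ we have $\mu(B_1(x))\ge c$, with $c$ independent of $\delta$.*

**Proof.** Let $\alpha:\mathcal S\to[0,1]$ be a smooth function with $|\alpha'|\le C$, equal to one within $\delta_0/2$ of $\mathcal N$ and supported at distance less than $\delta_0$. Put $\tilde F=\alpha(Q)F(n)$, extended by zero. On $G$ we have $\tilde F=F(n)$. Off $G$ we have $|\tilde F|^2+|\nabla\cdot\tilde F|\le C|\nabla Q|^2$. By (2.2) and the definition of $\mu$, everywhere
$$
\mathcal E\le K\nabla\cdot\tilde F+C\mu+C,\qquad|\tilde F|^2\le C\mu .
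$$
Multiply by a cut-off between $B_r$ and $B_{2r}$, integrate by parts, and apply the Cauchy-Schwarz inequality. This gives (5.9).

If $x\in\partial G$, the gradient bound gives $\delta/2\le\operatorname{dist}(Q,\mathcal N)\le2\delta$ on a ball of radius $c\delta\epsilon$ about $x$. Lemma 5.2(i) now gives the first part of (5.10). For $2\epsilon\le r\le1$ put $m=\mu(B_r(x))/r$. By (5.2) and (5.9),
$$
c_\delta\le\Theta(\epsilon)\le C\big(\Theta(r/2)+r^3\big)\le C\big(m+\sqrt m+r^2\big).
$$
The second part follows for small $r_\delta$. For $x\in\partial G_0$ the same argument has $\delta_0$ in place of $\delta$, so all its constants are absolute. ∎

The choice of a good radius in the next proof is a device from Ginzburg-Landau theory; see [5].

**Lemma 5.6.** *There is a Lipschitz function $\chi:\mathbb T\to[0,1]$ which vanishes on $\partial G$ and satisfies*
$$
\int_{\mathbb T}|\nabla\chi|^2+|\{\chi<1\}|\le C\delta^2\mu(\mathbb T).
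$$

**Proof.** We claim that each $x\in\partial G$ has a radius $r\le1$ such that $\partial G\cap B_{3r}(x)$ is covered by finitely many balls, each of radius at most $3$, whose radii have sum at most $\delta^2\mu(B_r(x))$.

If $\mu(B_{r_\delta}(x))\ge3\delta^{-2}r_\delta$, take $r=r_\delta$ and the single ball $B_{3r}(x)$. Otherwise (5.9) gives $\Theta(r_\delta/2)\le C_\delta$. By (5.2) there is then an $R\in[\sqrt\epsilon,r_\delta/2]$ with
$$
\int_{B_R(x)}\Psi(Q)\le\frac{C_\delta R}{|\log\epsilon|}.
$$
Take $r=R/4$ and a maximal $2\epsilon$-separated subset of $\partial G\cap B_{3r}(x)$, with $N$ points. The balls of radius $\epsilon$ about these points are disjoint and lie in $B_R(x)$. Both parts of (5.10) give
$$
2N\epsilon\le\frac{C_\delta r}{|\log\epsilon|}\le\frac{C_\delta}{|\log\epsilon|}\,\mu(B_r(x)).
$$
For small $\epsilon$, the balls of radius $2\epsilon$ about these points prove the claim.

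By compactness and Vitali's lemma, finitely many of the balls $B_r(x)$ are disjoint and have triples covering $\partial G$. Hence $\partial G$ has a finite cover by balls $B_{s_i}(z_i)$ with $s_i\le3$ and $\sum s_i\le\delta^2\mu(\mathbb T)$. Put
$$
\chi(x)=\min\Big\{1,\ \min_i\big(|x-z_i|/s_i-1\big)_+\Big\},
$$
with $\chi=1$ if $\partial G$ is empty. Both terms to be estimated are at most $C\sum s_i$. ∎

### 5.5 Choice of the Frame

We now choose $p$ to follow the local axis of twist. The constants in the next lemma must be independent of $\delta$, and this is why the larger set $G_0$ was introduced.

**Lemma 5.7.** *There are a Lipschitz function $\zeta:\mathbb T\to[0,1]$ vanishing off $G_0$, and a field $p$ on $\{\zeta>0\}$ as in Section 5.3, such that $|\nabla\zeta|\le C(1+|\nabla n|)$ on $G_0$ and the following holds. If $Z=\varpi^2$ on $\{\zeta=1\}$ and $Z=1+|\nabla n|^2$ on the rest of $G_0$, then*
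$$
\int_{G_0}Z\le C\mu(\mathbb T),\qquad\int_{\mathbb T}d_Q\le C\int_{\{\zeta=1\}}|y|^2+C_{\kappa,\tau}\,\mu(\mathbb T). \tag{5.11}
$$

**Proof.** If $\overline{B_3(x)}\subset G_0$, choose the sign of $n$ continuously on this ball and define $D(x)$ by the formula of Lemma 3.4. Put $D(x)=1$ if $\overline{B_3(x)}$ meets $\partial G_0$, and $D(x)=0$ in the remaining case. The function $D$ is bounded and measurable.

If $\overline{B_7(x)}$ meets $\partial G_0$, Lemma 5.5 gives
$$
D(x)\le C\big(1+\mu(B_6(x))\big)\le C\mu(B_8(x)).
$$
If $\overline{B_7(x)}\subset G_0$, we apply Lemma 3.4 and $g(n)\le C\mu$. At all other points $D(x)=0$. Integrating in $x$ and taking $\eta$ small gives
$$
\int_{\mathbb T}D\le C\mu(\mathbb T). \tag{5.12}
$$

Let $\mathcal R=\{x:\overline{B_3(x)}\subset G_0,\ D(x)<\sigma\}$, where $\sigma\le1$ is a small absolute constant. Let $\Sigma$ be the convolution of $1_{G_0}\nabla n^T\nabla n$ with a fixed mollifier supported in $B_1$. Take $x\in\mathcal R$, and let $h$, with axis $\xi$, attain $D(x)$. Since $\nabla h^T\nabla h=\xi\otimes\xi$,
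$$
|\Sigma-\xi\otimes\xi|+|\nabla\Sigma|\le C\sqrt{D(x)}\qquad\text{on }B_2(x).
$$
So the largest eigenvalue of $\Sigma$ is simple there. Let $p$ be its unit eigenvector, which does not depend on $x$. With the appropriate sign,
$$
|p-\xi|+|\nabla p|\le C\sqrt{D(x)}\le\tfrac18\qquad\text{on }B_2(x).
$$
With $\beta(s)=\min\{1,(2-s)_+\}$, define
$$
\zeta=\beta\big(\operatorname{dist}(\cdot,\mathcal R)\big)\,\beta\big(4|p\cdot n|\big)
$$
within distance $2$ of $\mathcal R$, and $\zeta=0$ elsewhere. The bound on $\nabla\zeta$ is clear. We estimate $Z$ and $d_Q$ on each ball $B_1(x)$.

First let $x\in\mathcal R$. Let $H$ be the helix built from $h$ and $\Lambda$, and put
$$
U=|n-h|^2+|\nabla n-\nabla h|^2+D(x).
$$
The frame (5.3) is a smooth function of $(n,p)$. The matrix $\omega$ is linear in $(\nabla n,\nabla p)$ with coefficients smooth in $(n,p)$, and it equals $\omega^*$ for the pair $(h,\xi)$. Hence, where $\zeta=1$,
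$$
Z\le CU,\qquad|Q-H|^2\le2|y|^2+CU .
$$
At a point of $B_1(x)$ with $\zeta<1$ we have $|p\cdot n|>\frac14$. Thus $|n-h|\ge|n\cdot\xi|\ge\frac18$, and so $1\le Z\le CU$. Also $\int_{B_1(x)}U\le CD(x)$.

Next suppose that $D(x)\ge\sigma$. By (5.9),
$$
d_Q(x)+\int_{B_1(x)\cap G_0}Z\le C\big(1+\mu(B_2(x))\big)\le C\big(D(x)+\mu(B_2(x))\big).
$$

For every other $x$, the ball $B_1(x)$ misses $G_0$, and $d_Q(x)\le|B_1|\le\mu(B_1(x))/\min\Psi$. Integrating these estimates in $x$ and using (5.12) proves (5.11). ∎

**Proposition 5.8.** *There is an absolute $\epsilon_0>0$ such that, for $\epsilon\le\epsilon_0$ and $0\le\tau<\tau_c$, every approximate equilibrium satisfies $\langle W\rangle\ge c_{\kappa,\tau}\langle d_Q\rangle$.*

**Proof.** On $G$ we combine (5.5), (5.6) and (5.7) with the weights $1-\chi^2$, $\chi^2(1-\zeta)$ and $\chi^2\zeta$. Off $G$ we use $W\ge c\mu$. The function $\chi^2$ vanishes on $\partial G$, and $\chi^2\zeta$ vanishes on the boundary of $G\cap\{\zeta>0\}$. We can therefore integrate by parts to obtain
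$$
\begin{aligned}
\int_{\mathbb T}W\ge{}&c\mu(\mathbb T)+\int_G\chi^2\zeta|y|^2-C\delta\int_GZ-C|\{\chi<1\}|\\
&-2a^2\int_GF(n)\cdot\nabla(\chi^2)-\int_{G\cap\{\zeta>0\}}P\cdot\nabla(\chi^2\zeta).
\end{aligned}
$$
Since $|F(n)|^2\le\mu$ on $G$, Lemma 5.6 bounds the integral containing $F(n)$ by $C\delta\mu(\mathbb T)$.

For the last integral, note that $|P|\le C\epsilon^2(1+|\nabla n|)$ and $(1+|\nabla n|)^2\le C(1+Z)$. Moreover $\nabla\chi=0$ almost everywhere on $\{\chi=1\}$, and $\nabla\zeta=0$ almost everywhere on $\{\zeta=1\}$. The absolute value of this integral is thus at most
$$
C\epsilon^2\Big(\int_{\mathbb T}|\nabla\chi|^2+|\{\chi<1\}|+\int_GZ\Big).
$$
Lemmas 5.6 and 5.7 now give
$$
\int_{\mathbb T}W\ge(c-C\delta)\,\mu(\mathbb T)+\int_G\chi^2\zeta|y|^2 .
$$
Fix $\delta$ so that $C\delta\le c/2$, and then fix $\epsilon_0$. Finally,
$$
\int_{\{\zeta=1\}}|y|^2\le\int_G\chi^2\zeta|y|^2+|\{\chi<1\}|+|G_0\setminus G|\le\int_G\chi^2\zeta|y|^2+C\mu(\mathbb T),
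$$
so the result follows from (5.11). ∎

### 5.6 Proof of Theorem 5.1

Put $\kappa_0=4\epsilon_0$. Increasing $\rho$ increases $f$ and changes neither $f_H$ nor $\mathcal H$, so it suffices to take $\rho=0$.

*The case $\kappa\le\kappa_0$ and $0\le\tau<\tau_c$.* We use a penalisation in the spirit of the selection principle of [7]. Let $Q\in\mathcal A$ and $\phi(X)=\sqrt{1+|X|^2}-1$. By the direct method, $\langle W(\tilde Q)+\phi(\tilde Q-Q)\rangle$ has a minimiser $\tilde Q$ among fields with the same periods as $Q$. Since $|\phi'|\le1$, it is an approximate equilibrium. By Proposition 5.8,
$$
\langle W(Q)\rangle\ge c_{\kappa,\tau}\langle d_{\tilde Q}\rangle+\langle\phi(\tilde Q-Q)\rangle .
$$
As $\min\{|X|^2,1\}\le C\phi(X)$, we also have $\langle d_Q\rangle\le2\langle d_{\tilde Q}\rangle+C\langle\phi(\tilde Q-Q)\rangle$. This proves (5.1).

*Negative temperatures.* We display the parameters of $f$ as subscripts. For $\kappa'\le\kappa_0$, let $r=r(\kappa')$ be the constant norm of the helices for $f_{\kappa',0}$. By Lemma 5.2(ii), $r$ is continuous, and we may assume that $\frac12\le r\le1$. For $\ell\ge1$ put
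$$
\kappa^2=\ell\kappa'^2,\qquad\tau=-8\ell(\ell-1)r^2 .
$$
Direct substitution gives
$$
\ell^{-3}f_{\kappa,\tau}(\ell Q)=f_{\kappa',0}(Q)+(\ell-1)(|Q|^2-r^2)^2-(\ell-1)r^4 .
$$
The middle term on the right is non-negative and vanishes on the helices. Hence the helices for $(\kappa,\tau)$ are $\ell$ times those for $(\kappa',0)$, and (5.1) passes from $(\kappa',0)$ to $(\kappa,\tau)$.

Now fix $\kappa$ and let $\ell$ increase from $\max\{1,\kappa^2/\kappa_0^2\}$. The corresponding $\tau$ is continuous and tends to $-\infty$. Its initial value is zero if $\kappa\le\kappa_0$, and is at least $-8(\kappa/\kappa_0)^4$ otherwise. This covers all remaining parameters in (a) and (b).

*Ground states.* The helices belong to $\mathcal A$ and have energy $f_H$. Conversely, if $\langle f(Q)\rangle=f_H$ then $d_Q=0$. So $Q$ agrees with a helix on every unit ball, and by analyticity it is a single helix.

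Finally let $\kappa\le\kappa_0$. Letting $\tau$ increase to $\tau_c$ in $\langle f\rangle\ge f_H$ gives $\langle f_{\kappa,\tau_c}\rangle\ge0$. For $\tau>\tau_c$ it follows that $\langle f(Q)\rangle\ge\frac14(\tau-\tau_c)\langle|Q|^2\rangle$. ∎

## 6 High Chirality Problem

We turn to the other side of the transition. Write
$$
m_2=\langle|Q|^2\rangle,\qquad m_3=\sqrt6\,\langle\operatorname{Tr}Q^3\rangle,\qquad m_4=\langle|Q|^4\rangle,\qquad m_\xi=\langle|\partial_\xi Q|^2\rangle .
$$
Then $m_2^2\le m_4$ and $m_3\le\sqrt{m_2m_4}$. By (2.1),
$$
\langle f\rangle=\frac{\kappa^2}{16}\big\langle|\nabla\times Q+2Q|^2+(1+\rho)|\nabla\cdot Q|^2\big\rangle+\frac{\tau-\kappa^2}4m_2-m_3+m_4. \tag{6.1}
$$
In particular, $Q=0$ is the only ground state when $\tau>\kappa^2+1$.

The upper bound comes from the cubic state $O^5$ of [9, 10]. We repeat the calculation because the numbers matter.

**Proposition 6.1.** *If $\tau\le\kappa^2+0.79$, there is a smooth $Q\in\mathcal A$ with $\langle f(Q)\rangle<-1.9\times10^{-4}$.*

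**Proof.** Let $c_i=\cos(\sqrt2x_i)$ and $s_i=\sin(\sqrt2x_i)$. Define a field $O$ with values in $\mathcal S$ by
$$
O_{11}=2c_2c_3-c_1c_2-c_1c_3,\qquad O_{12}=\sqrt2\,s_3(c_2-c_1)-s_1s_2,
$$
and cyclic permutation of the indices. Differentiation gives $\nabla\times O=-2O$, and hence $\nabla\cdot O=0$. Also
$$
|O|^2=12+\sum_{\rm cyclic}\Big(2\cos(2\sqrt2x_1)-7c_1c_2+c_1c_2\cos(2\sqrt2x_3)\Big),
$$
so $\langle|O|^2\rangle=12$ and $\langle|O|^4\rangle=\frac{1497}8$. Next,
$$
\langle O_{11}O_{22}O_{33}\rangle=\tfrac32,\qquad\langle O_{12}O_{23}O_{31}\rangle=\tfrac58,\qquad\langle O_{11}O_{23}^2\rangle=-1,
$$
which gives $\langle\operatorname{Tr}O^3\rangle=3\langle\det O\rangle=\frac{69}4$. Therefore
$$
\langle f(rO)\rangle=3(\tau-\kappa^2)r^2-\frac{69\sqrt6}4r^3+\frac{1497}8r^4 .
$$
Take $r=0.113$. ∎

For the lower bound we use a conservation law for solutions of $\nabla\times Q=-2Q$. It shows that a definite part of $Q^2$ cannot contribute to the cubic term.

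Period cells may grow without bound as $\kappa\to\infty$, so we state the estimate for *stationary random fields*. By this we mean translation invariant probability measures on $L^3_{loc}(\mathbb R^3,\mathcal S)$. For these, $\langle\cdot\rangle$ denotes the expectation of the mean over a unit cube. A periodic field with a uniformly distributed translation is an example, and then the two meanings of $\langle\cdot\rangle$ agree.

**Lemma 6.2.** *Let $Q$ be a stationary random field with $m_4<\infty$ and $\nabla\times Q=-2Q$ almost surely. Then for every unit vector $\xi$,*
$$
m_3\le m_4+\frac3{16}m_2+\frac3{32}m_\xi .
$$

**Proof.** The inequality is linear in the measure, so by ergodic decomposition we may assume ergodicity. Each square integrable stationary field $X$ formed from $Q$ then has a spectral representation
$$
X=\langle X\rangle+\int_{k\ne0}e^{ik\cdot x}\,d\hat X(k),
$$
and Parseval's identity holds. For a periodic field this is its Fourier series.

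Each row $u$ of $Q$ is smooth, divergence free and of mean zero. Since $u\times\nabla\times u=0$, we have $\nabla\cdot(u\otimes u)=\frac12\nabla|u|^2$. Summing over the rows gives $\nabla\cdot Q^2=\frac12\nabla|Q|^2$. Put $w=|Q|^2$ and $S=\sqrt6\,(Q^2-\frac13wI)$. Using $\operatorname{Tr}Q^4=\frac12|Q|^4$, we find
$$
|S|=w,\qquad\langle S\cdot Q\rangle=m_3,\qquad\nabla\cdot S=\frac1{\sqrt6}\nabla w .
$$
Let $M(k)=\sqrt{3/2}\,\big(k\otimes k/|k|^2-\frac13I\big)$, a matrix of norm one. The two divergence equations imply that, for $k\ne0$,
$$
M(k)\cdot d\hat S=\tfrac12\,d\hat w,\qquad M(k)\cdot d\hat Q=0 .
$$
Consequently the real field
$$
S_0=\langle S\rangle+\frac12\int_{k\ne0}e^{ik\cdot x}M(k)\,d\hat w(k)
$$
is orthogonal in mean to both $Q$ and $S-S_0$. Hence
$$
m_3^2\le m_2\langle|S-S_0|^2\rangle=m_2\Big(m_4-\tfrac14(m_4-m_2^2)-|\langle S\rangle|^2\Big). \tag{6.2}
$$

It remains to bound $\langle S\rangle$ from below. A non-zero vector $\hat u\in\mathbb C^3$ with $ik\times\hat u=-2\hat u$ is circularly polarised in $k^\perp$, and $|k|=2$. Thus $8|\hat u\cdot\xi|^2=(4-(k\cdot\xi)^2)|\hat u|^2$. Summing over the rows and integrating in $k$ gives $8\langle|Q\xi|^2\rangle=4m_2-m_\xi$. Therefore
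$$
M(\xi)\cdot\langle S\rangle=3\langle|Q\xi|^2\rangle-m_2=\tfrac12m_2-\tfrac38m_\xi ,
$$
and so $|\langle S\rangle|^2\ge\frac14m_2^2-\frac38m_2m_\xi$. Insert this in (6.2) and use $m_2^2\le m_4$ to get
$$
m_3^2\le m_4\big(\tfrac34m_2+\tfrac38m_\xi\big).
$$
Young's inequality completes the proof. ∎

**Theorem 6.3.** *There is a constant $\kappa_1\ge1$ with the following property. Let $\rho\ge0$ and $0.77\le\tau-\kappa^2\le0.79$. Then $\inf_{\mathcal A}\langle f\rangle<-1.9\times10^{-4}$, and:*

*(i) if $\kappa\ge1$, every field depending on one coordinate has $f\ge0$;*

*(ii) if $\kappa\ge\kappa_1$, every $Q\in\mathcal A$ with $\langle f(Q)\rangle\le-10^{-4}$ satisfies*
$$
\langle|\partial_\xi Q|^2\rangle\ge\frac1{100}\langle|\nabla Q|^2\rangle>0\qquad\text{for every unit vector }\xi .
$$

**Proof.** The upper bound and (i) follow from Propositions 6.1 and 4.1. By (i), a state of negative energy is not constant.

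Suppose that (ii) fails for fields $Q_j$ with $\kappa_j\to\infty$. After rotations, the direction $\xi$ is the same for all $j$. By (6.1), each $Q_j$ has $m_4\le m_3\le m_4^{3/4}$. Hence $m_2,m_3,m_4\le1$, and
$$
\big\langle|\nabla\times Q_j+2Q_j|^2+|\nabla\cdot Q_j|^2\big\rangle\le16\kappa_j^{-2}.
$$
By (2.1) it follows that $\langle|\nabla Q_j|^2\rangle-4\langle|Q_j|^2\rangle\to0$.

Regard $Q_j$ as a stationary random field. Its expected $W^{1,2}$ norm on each ball is bounded, so by Rellich's theorem the measures are tight on $L^3_{loc}$. A subsequence converges weakly to a stationary random field $Q$. The quantities $m_2$ and $m_3$ converge, because the bound on $m_4$ gives uniform integrability. The quantities $m_4$, $m_\xi$ and $\langle|\nabla\times Q+2Q|^2\rangle$ are lower semicontinuous. Thus the limit satisfies $\nabla\times Q=-2Q$ almost surely, and
$$
m_\xi\le\frac{m_2}{25},\qquad\frac{0.77}4m_2-m_3+m_4\le-10^{-4}.
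$$
On the other hand, Lemma 6.2 gives
$$
\frac{0.77}4m_2-m_3+m_4\ge\Big(\frac{0.77}4-\frac3{16}-\frac3{800}\Big)m_2=\frac{m_2}{800}\ge0 ,
$$
which is a contradiction. ∎

## 7 Cholesteric Cell Problem

Both theorems apply to states which only nearly minimise the energy, and so they carry over to confined samples. We illustrate this with the geometry of [2, 3]. Let
$$
\Omega=(-L_1,L_1)\times(-L_2,L_2)\times(0,L_3),\qquad L_i\ge2 .
$$
We minimise $\int_\Omega f$ over fields in $W^{1,2}(\Omega,\mathcal S)$ which are periodic in $x_1,x_2$ and take prescribed constant values on the two plates. A minimiser exists by the direct method. We extend it to an element of $\mathcal A$ by interpolating linearly between the plate values across $L_3\le x_3\le L_3+1$.

**Corollary 7.1.** *Fix $\kappa$, $\tau$, $\rho$ and the plate values, and let $Q$ be a minimiser.*

*(i) Under hypothesis (a) or (b) of Theorem 5.1, there is a constant $C$ independent of $\Omega$ such that*
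$$
\Big|\frac1{|\Omega|}\int_\Omega f(Q)-f_H\Big|+\frac1{|\Omega|}\int_\Omega d_Q\le\frac C{L_3}.
$$

*(ii) If $\kappa\ge\kappa_1$, $0.77\le\tau-\kappa^2\le0.79$ and all the $L_i$ are sufficiently large, then*
$$
\int_\Omega|\partial_\xi Q|^2\ge\frac1{200}\int_\Omega|\nabla Q|^2>0\qquad\text{for every unit vector }\xi .
$$

**Proof.** The added layer contributes $O(L_1L_2)$ to the integrals of $f$ and $|\nabla Q|^2$.

(i) A helix with vertical axis, joined to the plates across layers of unit width, has energy $f_H|\Omega|+O(L_1L_2)$. Combine this upper bound with (5.1) for the extension of $Q$.

(ii) Cut off the field of Proposition 6.1 near $\partial\Omega$ and join it to the plates. The resulting energy is at most $-1.9\times10^{-4}|\Omega|+C|\partial\Omega|$. For large $L_i$, the extension of $Q$ therefore has $\langle f\rangle\le-10^{-4}$, and Theorem 6.3(ii) applies to it. Here $\psi\ge0$ and $m_2\le1$, so the negative energy also forces $\langle|\nabla Q|^2\rangle\ge c_\kappa>0$. The contribution of the added layer can thus be absorbed when $L_3$ is large. ∎

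Taken together, the results give the order in which the phases occur. If $\kappa\le\kappa_0$, the ground state changes directly from the isotropic liquid to the helix at $\tau_c(\kappa)$, and no blue phase intervenes. If $\kappa\ge\kappa_1$, the sample is isotropic for $\tau>\kappa^2+1$, three-dimensional in the interval of Theorem 6.3, and an exact helix once $\tau\le-8(\kappa/\kappa_0)^4$.

Several questions remain. The constants $\kappa_0$ and $\kappa_1$ come from compactness arguments, and we have not located the boundary between the two ordered phases. We have also not shown that the three-dimensional phase is periodic, has cubic symmetry or contains line defects, as the computations in [1, 8] indicate.

## References

[1] G. P. Alexander and J. M. Yeomans. Numerical results for the blue phases. arXiv:0906.1005, 2009.

[2] S. J. Bedford. Global minimisers of cholesteric liquid crystal systems. arXiv:1411.3599, 2014.

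[3] S. Bedford. Function spaces for liquid crystals. *Arch. Ration. Mech. Anal.* 219, 2016. arXiv:1411.5297.

[4] F. Bethuel, H. Brezis and F. Hélein. Asymptotics for the minimization of a Ginzburg-Landau functional. *Calc. Var. Partial Differential Equations* 1, 1993.

[5] F. Bethuel, H. Brezis and G. Orlandi. Asymptotics for the Ginzburg-Landau equation in arbitrary dimensions. *J. Funct. Anal.* 186, 2001.

[6] S. A. Brazovskii and S. G. Dmitriev. Phase transitions in cholesteric liquid crystals. *Sov. Phys. JETP* 42, 497, 1975.

[7] M. Cicalese and G. P. Leonardi. A selection principle for the sharp quantitative isoperimetric inequality. *Arch. Ration. Mech. Anal.* 206, 2012.

[8] A. Dupuis, D. Marenduzzo and J. M. Yeomans. Numerical calculations of the phase diagram of cubic blue phases in cholesteric liquid crystals. *Phys. Rev. E* 71, 011703, 2005.

[9] H. Grebel, R. M. Hornreich and S. Shtrikman. Landau theory of cholesteric blue phases. *Phys. Rev. A* 28, 1114, 1983.

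[10] R. M. Hornreich and S. Shtrikman. A body-centered cubic structure for the cholesteric blue phase. *J. Phys. France* 41, 335–340, 1980.

[11] X. Li and C. Melcher. Lattice solutions in a Ginzburg-Landau model for a chiral magnet. arXiv:2002.12225, 2020.

[12] A. Majumdar, B. Shi, D. Wu, J. Xia and L. Zhang. A Landau-de Gennes type theory for cholesteric-helical smectic-smectic C* liquid crystal phase transitions. arXiv:2601.12653, 2026.

[13] A. Majumdar and A. Zarnescu. Landau-de Gennes theory of nematic liquid crystals: the Oseen-Frank limit and beyond. *Arch. Ration. Mech. Anal.* 196, 2010.

[14] S. Meiboom, J. P. Sethna, P. W. Anderson and W. F. Brinkman. Theory of the blue phase of cholesteric liquid crystals. *Phys. Rev. Lett.* 46, 1216, 1981.

[15] J. P. Sethna, D. C. Wright and N. D. Mermin. Relieving cholesteric frustration: the blue phase in a curved space. *Phys. Rev. Lett.* 51, 467, 1983.

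[16] D. C. Wright and N. D. Mermin. Crystalline liquids: the blue phases. *Rev. Mod. Phys.* 61, 385, 1989.
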